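\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\catA}{\mathscr{A}}
\newcommand{\catB}{\mathscr{B}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\catE}{\mathscr{E}}
\newcommand{\catP}{\mathscr{P}}
\newcommand{\catS}{\mathscr{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
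\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ob}{Ob}

\begin{document}
\title{The Hochschild homology of symmetric powers of a dg category in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the decomposition theorem for the Hochschild homology of symmetric powers of a small dg category from fields of characteristic zero to all commutative rings, compatibly with the circle action. For categories of equivariant objects the decomposition holds after a completion. No completion is needed for smooth proper dg categories over a field or over $\Z$, and examples show that it cannot be avoided in general. In positive characteristic the answer involves cyclic homology.
\end{abstract}

\section{Introduction}
Let $\catC$ be a small dg category over a field of characteristic zero. Nordström \cite{N2} and, independently, Anno, Baranovsky and Logvinenko \cite{ABL} proved that
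\begin{align}\label{old}
\bigoplus_{n\geq 0}HH_\bullet(\Sym^n(\catC))t^n\cong \Sym^\bullet\Big(\bigoplus_{i\geq 1}HH_\bullet(\catC)t^i\Big).
\end{align}
Belmans, Fu and Krug had conjectured this for smooth proper $\catC$ \cite[conjecture 3.24]{BFK}. In characteristic $p$ the formula already fails when $\catC$ is the ground field. In this paper we find its replacement over an arbitrary commutative ring $k$.

We take $\Sym^n(\catC)$ to be the dg category of $S_n$-equivariant objects, in the derived sense, among perfect $\catC^{\otimes n}$-modules. For a variety $X$ this gives the perfect complexes on the stack $[X^n/S_n]$, whether it is tame or wild. Let $\sH=HH(\catC)$ be the Hochschild complex, with its action of the circle $\T$. For every $\catC$ we construct a $\T$-equivariant map
\begin{align}\label{chi}
\chi:HH(\Sym^n(\catC))\to\bigoplus_{\lambda\vdash n}\big(\sH^{\otimes \ell(\lambda)}\big)^{hC(\sigma_\lambda)}
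\end{align}
and show that it is the derived completion at the Chern classes of the permutation representation of $S_n$. Here $\ell(\lambda)$ is the number of parts of $\lambda$, and $C(\sigma_\lambda)$ is the centralizer of a permutation of cycle type $\lambda$. If $k$ has finite global dimension and $\catC$ is smooth with cohomologically bounded below morphism complexes, for instance smooth and proper, then $\chi$ is an equivalence and
\begin{align}\label{fixed}
\bigoplus_{n\geq 0}HH(\Sym^n(\catC))t^n\simeq \Sym^\bullet\Big(\bigoplus_{i\geq 1}\sH^{hC_i}t^i\Big),\qquad \Sym^m(V):=(V^{\otimes m})^{hS_m}.
\end{align}
The crossed products $S^n(\catC):=\catC^{\otimes n}\rtimes S_n$ give a second notion of symmetric power, Morita equivalent to the first when $n!$ is invertible. For all $k$ and $\catC$ we obtain an equivalence of $E_\infty$-algebras with circle action
\begin{align}\label{orbit}
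\bigoplus_{n\geq 0}HH(S^n(\catC))t^n\simeq S^\bullet\Big(\bigoplus_{i\geq 1}\sH_{hC_i}t^i\Big),\qquad S^m(V):=(V^{\otimes m})_{hS_m}.
\end{align}
These statements form theorem \ref{main}. In characteristic zero they recover (\ref{old}) and also determine the circle action, hence cyclic homology. In characteristic $p$, for $p\mid i$, the generators of $t$-degree $i$ in (\ref{fixed}) are two copies of the negative cyclic homology of $\catC$.

One would like (\ref{fixed}) to hold for every $\catC$, but this is false. Neither of the two assumptions on $\catC$ is enough by itself to make $\chi$ an equivalence. Moreover, $\sH$ with its circle action does not in general determine the vector space $HH_0(\Sym^p(\catC))$, so no other formula in terms of $\sH$ can work either.

The proof of the theorem has three steps. We first prove a completion theorem for the Hochschild homology of equivariant objects, valid for any finite group (proposition \ref{completion}). Next we describe the twisted Hochschild complexes of $\catC^{\otimes n}$, with all their symmetries, by finite coverings of a circle (proposition \ref{keycomputation}). Finally we remove the completion by showing that $\Sym^n(\catC)$ inherits the two assumptions on $\catC$ (proposition \ref{smooth}).

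The results on $\Sym^n(\catC)$ are our main contribution. The decomposition for equivariant objects in characteristic zero is due to Nordström \cite{N1}. For crossed products more is known. Their cyclic homology was studied by Getzler and Jones \cite{GJ}. Ramzi \cite[section 4]{Ram} analysed the topological Hochschild homology of homotopy orbits of tensor powers, using a trace formula of Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY}. We do not claim the equivalence of complexes underlying (\ref{orbit}) as new, and we include a proof to keep track of the circle action and the product. Our second step combines the ``long strings'' of \cite{DMVV} with the edgewise subdivision of \cite{BHM}, which is also central to Kaledin's work in characteristic $p$ \cite{Kal}.

\subsection{Plan of the paper}
Section \ref{warmup} illustrates what changes in characteristic two.

Sections \ref{modules}--\ref{hh} fix notation for modules, group actions and cyclic objects.

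Section \ref{hheq} contains the completion theorem.

Section \ref{mainsection} contains the main theorem and its consequences.

Section \ref{counter} gives the two counterexamples.

\subsection{Conventions}
Complexes over $k$ are graded cohomologically and $H_j:=H^{-j}$. We write $D(k)$ for the derived $\infty$-category and $D^+(k)$ for the complexes with $H^j=0$ for $j\ll0$. Objects with an action of a group $G$ form $D(k)^{BG}$, and $(-)^{hG}$ and $(-)_{hG}$ denote homotopy fixed points and homotopy orbits. Left and right Kan extensions along $f$ are written $f_!$ and $f_*$; see \cite{HTT}. Constructions involving $t$ are performed in each $t$-degree separately.

All tensor products are derived. Concretely, the small object argument gives a functorial replacement of a dg category by one with the same objects and h-flat morphism complexes. We apply it before forming tensor powers or Hochschild complexes. Being functorial, it preserves strict group actions and equivariant functors.

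A \emph{lattice} for a finite group $G$ is a $\Z G$-module which is free of finite rank over $\Z$.

\subsection{Warm up computation}\label{warmup}
Let $A$ be an algebra over a field of characteristic two and let $\sigma$ be the flip of $A\otimes A$. Rewrite the $\sigma$-twisted Hochschild chains of $A\otimes A$ by
$$(a_0\otimes b_0)[a_1\otimes b_1|\cdots|a_q\otimes b_q]\mapsto a_0\otimes\cdots\otimes a_q\otimes b_0\otimes\cdots\otimes b_q.$$
The last face map forms the products $a_qb_0$ and $b_qa_0$. The $2q+2$ letters therefore sit on a single circle, which covers the original one twice. This is the edgewise subdivision of the cyclic bar construction of $A$. It computes $HH(A)$, and $\sigma$ acts as the half turn in $\T$.

The half turn is the identity on homology, but this does not determine its homotopy fixed points. For $A=k[z]$, the part of $HH(A)$ which is linear in $z$ is the chain complex of a circle with the antipodal action. Its homotopy fixed points have two-dimensional homology. For the trivial action they would have infinite-dimensional homology.

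Now take $A=k$. Then $\Sym^2(k)$ is the bounded derived category of finite-dimensional $kS_2$-modules. It is generated by the trivial module, whose derived endomorphism algebra is free on one generator of degree one. Its Hochschild homology thus has dimension two in every cohomological degree $\geq0$. This contradicts (\ref{old}) and agrees with (\ref{chi}), whose target is two copies of $k^{hS_2}$.

\section{Dg categories}
The first three subsections contain standard material.

\subsection{Dg modules}\label{modules}
We refer to \cite{Kel} for dg modules. A module is \emph{semi-free} if it has an exhaustive filtration $0=F_0\subset F_1\subset\cdots$ whose quotients are sums of shifts of representable modules. It is \emph{perfect} if it lies in the thick subcategory of the derived category generated by the representable modules. A dg category $\catA$ is \emph{smooth} if its diagonal bimodule is perfect. We call $\catA$ \emph{bounded below} if every $\catA(x,y)$ lies in $D^+(k)$.

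For a bimodule $X$ put $HH(\catA,X):=X\otimes_{\catA^e}\catA$. We use three properties of this complex.
\begin{enumerate}
\item[(H1)] $HH(\catA,\catA(-,x)\otimes\catA(y,-))\simeq\catA(y,x)$. In particular, $HH(\catA)\in D^+(k)$ if $\catA$ is smooth and bounded below.
\item[(H2)] If $\catA\subset\catB$ is full and generates $\catB$ under shifts, cones and retracts, then $HH(\catA,X)\simeq HH(\catB,X)$ for every $\catB$-bimodule $X$.
\item[(H3)] For a dg functor $\catA\to\catB$, the map $b\mapsto b\otimes1$ induces $HH(\catA,\catB)\simeq HH(\catB,\catB\otimes_\catA\catB)$.
\end{enumerate}
These follow from the Yoneda lemma, Morita invariance and cyclic invariance respectively.

\subsection{Finite group actions on dg categories}\label{actions}
Let a finite group $G$ act strictly on a small dg category $\catD$. For $g\in G$ let $\catD_g$ be the bimodule $(x,y)\mapsto\catD(gx,y)$. The crossed product $\catD\rtimes G$ has the same objects as $\catD$, morphism complexes $\bigoplus_g\catD_g(x,y)$, and composition $(f',g')(f,g)=(f'\circ g'(f),g'g)$. Its modules are the $G$-equivariant $\catD$-modules.

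\begin{deff}
Let $\catD^{hG}$ be the dg category of semi-free right $\catD\rtimes G$-modules which are perfect over $\catD$. We set $\Sym^n(\catC):=(\catC^{\otimes n})^{hS_n}$ and $S^n(\catC):=\catC^{\otimes n}\rtimes S_n$.
\end{deff}

We tacitly replace $\catD^{hG}$ by a small quasi-equivalent full subcategory containing all the objects constructed below.

\begin{rmk}\label{compare}
If $|G|$ is invertible in $k$, every equivariant module $M$ is a retract of the induced module $\Ind M=\bigoplus_g gM$. It follows that $\catD^{hG}$, $\catD\rtimes G$ and the category of strictly equivariant objects in the pretriangulated hull, used in \cite{N2}, are Morita equivalent. In general the strict construction has to be derived. For $\catD=k$ a field, it gives the homotopy category of bounded complexes of representations, which differs from the derived category when the characteristic divides $|G|$.
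\end{rmk}

Write $\catP=\catD^{hG}$. We need an auxiliary dg category $\catE$ with objects $\Ob(\catD)\sqcup\Ob(\catP)$. We regard objects of $\catD$ as representable modules and put $\catE(M,N):=\Hom_\catD(M,N)$. The group $G$ acts strictly on $\catE$: it acts as before on the objects of $\catD$, fixes the objects of $\catP$, and conjugates morphisms. There are equivariant dg functors
$$\catD\longrightarrow\catE\longleftarrow\catP,$$
where $G$ acts trivially on $\catP$. The first one satisfies the hypothesis of (H2). For $M,N\in\catP$ we have
\begin{align}\label{homs}
\catP(M,N)=\catE(M,N)^G\simeq\catE(M,N)^{hG}.
\end{align}
Indeed, $\Hom_\catD(M,N)$ is coinduced when $M$ is free over $\catD\rtimes G$, and the semi-free case follows by taking the limit along the filtration.

\subsection{Hochschild homology}\label{hh}
We use the following model for Connes' category $\Lambda$. An object is a cyclic quiver $Q$, that is, an oriented circle with a finite nonempty set $Q_0$ of vertices. A morphism $u:Q\to Q'$ is a functor between path categories which has degree one on the circles. The subcategory $\Delta$ consists of the quivers $0\to1\to\cdots\to q\to0$, with the last edge marked, and the morphisms for which the image of the marked edge contains the marked edge. A dg category $\catA$ defines a cyclic object
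\begin{align}\label{cyclicbar}
Z(\catA)(Q)=\bigoplus_{(x_v)_{v\in Q_0}}\ \bigotimes_{e:v\to w}\catA(x_v,x_w),
\end{align}
on which $u$ acts by composing along the paths $u(e)$.

The classifying space of $\Lambda^{op}$ is $B\T$. The fibre of $\gamma:\Lambda^{op}\to B\T$ is the paracyclic category $\Lambda_\infty^{op}$, and $\Delta^{op}\to\Lambda_\infty^{op}$ is cofinal \cite[appendix B]{NS}. Thus, for a cyclic object $Z$, the object $\gamma_!Z\in D(k)^{B\T}$ is the realization $|Z|$ equipped with a circle action. We put $HH(\catA):=\gamma_!Z(\catA)$. This corresponds to the usual mixed complex, so that $HC=HH_{h\T}$ and $HC^-=HH^{h\T}$ \cite{Hoy}.

We need realizations in families. Call $\pi:\cL\to\Lambda^{op}$ \emph{locally constant} if it is cofibred in groupoids and all its transition functors are equivalences. Let $\cL_0$ be the fibre over the one-vertex quiver. Write $\gamma:\cL\to|\cL|$ for the map to the classifying space and $\bar\pi:|\cL|\to B\T$ for the map induced by $\pi$. For $F:\cL\to D(k)$ put $\bar F:=\gamma_!F$.

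\begin{lemma}\label{families}
Let $\pi$ be locally constant. Then $\cL\simeq\Lambda^{op}\times_{B\T}|\cL|$, the fibre of $\bar\pi$ is $\cL_0$, and the restriction of $\cL$ to $\Delta^{op}$ is $\Delta^{op}\times\cL_0$. The restriction of $\bar F$ to $\cL_0$ is the realization of $F|_{\Delta^{op}\times\cL_0}$. For a cyclic object $Z$ we have $\overline{\pi^*Z}\simeq\bar\pi^*\gamma_!Z$.
\end{lemma}
\begin{proof}
The functor from $\Lambda^{op}$ to spaces which classifies $\pi$ inverts every morphism, so it factors through $B\T$. Hence $\cL\simeq\Lambda^{op}\times_{B\T}X$ for a space $X\to B\T$ with fibre $\cL_0$. The fibres of $\cL\to X$ are copies of the weakly contractible category $\Lambda^{op}_\infty$, so $X\simeq|\cL|$. The family is trivial over $\Delta^{op}$ because $\Delta^{op}$ is weakly contractible.

A left Kan extension to a space is computed by colimits over the fibres, so it commutes with base change along maps of spaces. Base change along $\bar\pi$ gives the last assertion. Base change along $\cL_0\to|\cL|$ turns $\gamma$ into the projection $\Lambda_\infty^{op}\times\cL_0\to\cL_0$, and cofinality gives the remaining assertion.
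\end{proof}

The complexes underlying $\bar\pi_!\bar F$ and $\bar\pi_*\bar F$ are therefore the colimit and the limit of these realizations over $\cL_0$.

For example, let $\Lambda_i$ be the category of connected $i$-fold coverings $Q'\to Q$ of cyclic quivers, with pullback squares as morphisms. Let $\pi,\tau:\Lambda_i^{op}\to\Lambda^{op}$ send a covering to $Q$ and $Q'$ respectively. Then $\pi$ is locally constant with fibre $BC_i$, and $\tau^*Z$ is the edgewise subdivision $\sd_iZ$. We use the following result; see \cite[section 1]{BHM} and \cite[appendix B]{NS}.

\begin{prop}\label{edgewise}
The functor $\tau$ induces an equivalence $|\Lambda_i^{op}|\simeq B\T$, under which $\bar\pi$ is induced by $z\mapsto z^i$. For every cyclic object $Z$ the canonical map $\overline{\tau^*Z}\to|\tau|^*\gamma_!Z$ is an equivalence.
\end{prop}

\subsection{Hochschild homology of equivariant dg categories}\label{hheq}
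We return to the setting of section \ref{actions}. A \emph{labelling} of $Q$ is a functor $\mathbf g$ from its path category to $BG$, that is, an element $g_e\in G$ for each edge. Let $\cL_G$ be the category of pairs $(Q,\mathbf g)$. A morphism $(Q',\mathbf g')\to(Q,\mathbf g)$ consists of $u:Q\to Q'$ in $\Lambda$ and an isomorphism $\mathbf g'u\cong\mathbf g$. Every $u$ induces an equivalence of fundamental groupoids, so $\pi:\cL_G\to\Lambda^{op}$ is locally constant. We have
$$Z(\catD\rtimes G)(Q)=\bigoplus_{\mathbf g}F_\catD(Q,\mathbf g),\qquad F_\catD(Q,\mathbf g):=\bigoplus_{(x_v)}\ \bigotimes_{e:v\to w}\catD(g_ex_v,x_w).$$
An isomorphism of labellings is an element $(h_v)\in G^{Q_0}$. It acts by conjugation with the isomorphisms $(\id,h_v):x_v\to h_vx_v$, sending $(f_e,g_e)$ to $(h_w(f_e),h_wg_eh_v^{-1})$. Conjugation respects composition, so $F_\catD$ is a functor on $\cL_G$.

Over $\Delta^{op}$ we trivialize $\cL_G$ using the labellings which are $1$ away from the marked edge. Lemma \ref{families} then gives, on underlying complexes,
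\begin{align}\label{underlying}
\bar\pi_!\bar F_\catD\simeq\Big(\bigoplus_{g\in G}HH(\catD,\catD_g)\Big)_{hG},\qquad
\bar\pi_*\bar F_\catD\simeq\Big(\bigoplus_{g\in G}HH(\catD,\catD_g)\Big)^{hG}.
\end{align}
Here $h\in G$ is applied to every entry of a chain and sends the summand of $g$ to that of $hgh^{-1}$.

The next proposition is a form of the known formula for crossed products; compare \cite{GJ,CCRY}.

\begin{prop}\label{crossed}
There is a natural equivalence $HH(\catD\rtimes G)\simeq\bar\pi_!\bar F_\catD$ in $D(k)^{B\T}$.
\end{prop}
\begin{proof}
Put $Z=Z(\catD\rtimes G)$. We have $\bar\pi_!\bar F_\catD=\gamma_!\pi_!F_\catD$. Since $\pi$ is cofibred, $(\pi_!F_\catD)(Q)$ is the colimit over the fibre, which is $Z(Q)_{hG^{Q_0}}$. It suffices to show that the map of cyclic objects $Z\to\pi_!F_\catD$ becomes an equivalence after realization.

By the bar construction, $|\pi_!F_\catD|$ is the realization of
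$$[r]\mapsto\big|Z_\bullet\otimes k[(G^{\bullet+1})^r]\big|.$$
The simplicial set $G^{\bullet+1}$ is contractible. By the Eilenberg--Zilber theorem, the degeneracy from the zeroth term $|Z|$ to each of the other terms is an equivalence. This simplicial object is therefore constant with value $|Z|$.
\end{proof}

We turn to $\catP=\catD^{hG}$. As $G$ acts trivially on $\catP$, we have $F_\catP=\pi^*Z(\catP)$. Lemma \ref{families} and (H2) give maps
$$\bar\pi^*HH(\catP)\simeq\bar F_\catP\longrightarrow\bar F_\catE\overset{\sim}{\longleftarrow}\bar F_\catD.$$
By adjunction we obtain a $\T$-equivariant map
$$\chi:HH(\catD^{hG})\to\bar\pi_*\bar F_\catD.$$
It is natural for equivariant dg functors, which act on $\catP$ and $\catE$ by extension of scalars.

Fix a faithful representation $G\subset U(r)$, with Chern classes $c_j\in H^{2j}(G,\Z)$ for $1\le j\le r$. For $S_n$ we use the permutation representation. If $Y$ is a module over the cochain algebra $k^{hG}$, let $Y/c$ be the iterated cone of $c_1,\dots,c_r$ on $Y$. Recall that $Y$ is \emph{complete} if
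$$\lim\big(\cdots\xrightarrow{c_j}Y[-2j]\xrightarrow{c_j}Y\big)=0\quad\text{for all }j.$$
A map $Y\to Y'$ is the \emph{derived completion} of $Y$ if $Y'$ is complete and $Y/c\to Y'/c$ is an equivalence. Such a map is an equivalence exactly when $Y$ is complete. Modules in $D^+(k)$ are complete for degree reasons. If $|G|$ is invertible in $k$, the $c_j$ vanish and every module is complete.

By (\ref{homs}) we have $HH(\catP)\simeq HH(\catP,\catE^{hG})$. The action on the coefficients makes this a $k^{hG}$-module.

\begin{prop}\label{completion}
For every $k$, $G$ and $\catD$, the map $\chi$ is the derived completion of $HH(\catD^{hG})$.
\end{prop}
\begin{proof}
Under (\ref{underlying}), applied to $\catE$, the map $\chi$ is the composite
\begin{align}\label{factor}
HH(\catP,\catE^{hG})\xrightarrow{\ \alpha\ }HH(\catP,\catE)^{hG}\xrightarrow{\beta^{hG}}\Big(\bigoplus_gHH(\catE,\catE_g)\Big)^{hG}.
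\end{align}
Here $\alpha$ is the canonical $k^{hG}$-linear map. Each component of $\beta$ is induced by $\catP\to\catE$, using that $\catE_g$ and $\catE$ have the same restriction to $\catP$.

\medskip
\textit{Claim 1:} $\beta$ is an equivalence.

\textit{Proof of claim 1:} By (H3) it suffices to show that the map of $\catE$-bimodules
$$\catE\otimes_\catP\catE\to\bigoplus_g\catE_g,\qquad a\otimes b\mapsto(a\circ g(b))_g$$
is a quasi-isomorphism. Fix $M,N\in\catE$. The left $\catP$-module $\catE(M,-)$ is represented by $\Ind M$, with universal element the inclusion $\iota:M\to\Ind M$. At $(M,N)$ our map is therefore
$$\catE(\Ind M,N)\to\bigoplus_g\catE(gM,N),\qquad a\mapsto(a\circ g(\iota))_g.$$
This is an isomorphism, since the $g(\iota)$ are the inclusions of the summands of $\Ind M$.

\medskip
\textit{Claim 2:} $\kappa:=\bigotimes_{j=1}^r\Cone(c_j:\Z[-2j]\to\Z)$ is a perfect complex of $\Z G$-modules.

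\textit{Proof of claim 2:} We use Venkov's device \cite{Ven} of letting $G$ act on $U(r)$. Let $W_s$ be the space of orthonormal $s$-frames in $\mathbb C^r$. Then $W_{s+1}\to W_s$ is the sphere bundle of an equivariant complex vector bundle of rank $r-s$. Adding a trivial bundle to it gives $\mathbb C^r$, so its Euler class is $c_{r-s}$. The Gysin triangle gives an equivalence of cochain complexes with $G$-action
$$C^\bullet(W_{s+1},\Z)\simeq C^\bullet(W_s,\Z)\otimes\Cone(c_{r-s}).$$
Hence $\kappa\simeq C^\bullet(U(r),\Z)$. This is perfect because $G$ acts freely on the compact manifold $U(r)$.

\medskip
Now $\alpha/c$ is the canonical map
$$HH(\catP,(\catE\otimes\kappa)^{hG})\to(HH(\catP,\catE)\otimes\kappa)^{hG}.$$
Both sides are exact functors of $\kappa$. With $\Z G$ in place of $\kappa$, the map is the identity of $HH(\catP,\catE)$. So $\alpha/c$ is an equivalence by claim 2.

Finally, $X^{hG}$ is complete for every $X\in D(k)^{BG}$. Indeed, $c_j:X[-2j]\to X$ is null on underlying complexes. The corresponding tower thus has limit zero, and $(-)^{hG}$ preserves limits.
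\end{proof}

\section{Main theorem}\label{mainsection}
Let $\catC$ be a small dg category and put $Z=Z(\catC)$ and $\sH=HH(\catC)$. The group $S_n$ acts on $\catC^{\otimes n}$ by $(gx)_{g(j)}=x_j$. Let $\cL=\coprod_{n\geq0}\cL_{S_n}$, and let $F$ be the functor on $\cL$ given by the $F_{\catC^{\otimes n}}$. Put $\cK=\coprod_{i\geq1}\Lambda_i^{op}$. We write $\cK^{[m]}$ for the $m$-fold fibre product of $\cK$ over $\Lambda^{op}$, and $\cK^{[m]}/\!/S_m$ for its homotopy quotient by permutations of the factors.

\begin{lemma}\label{keylemma}
The category $\cL$ is equivalent over $\Lambda^{op}$ to the category of finite coverings of cyclic quivers. Disjoint union gives an equivalence
$$\coprod_{m\geq0}\cK^{[m]}/\!/S_m\simeq\cL.$$
On the $m$-th piece $F$ is $(\tau^*Z)^{\boxtimes m}$, with $S_m$ acting by the symmetry of the tensor product.
\end{lemma}
\begin{proof}
A labelling $\mathbf g$ with values in $S_n$ defines a covering $Q_{\mathbf g}\to Q$. Its vertex set is $Q_0\times\{1,\dots,n\}$, and over $e:v\to w$ it has the edges $(v,j)\to(w,g_e(j))$. Every covering arises in this way after numbering its fibres. Isomorphisms of labellings are isomorphisms of coverings, and precomposition with $u$ is pullback. This proves the first assertion. The second follows by decomposing a covering into components, since pullback along a map of degree one preserves connectedness.

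For the third, note that
$$\catC^{\otimes n}(g_ex_v,x_w)=\bigotimes_{j=1}^n\catC(x_{v,j},x_{w,g_e(j)}).$$
So $F(Q,\mathbf g)$ is the expression (\ref{cyclicbar}) for $\catC$ and the quiver $Q_{\mathbf g}$. This is the tensor product of the $Z(Q')$ over the components $Q'$ of $Q_{\mathbf g}$. Under this identification an isomorphism of coverings permutes the tensor factors, with Koszul signs, as it permutes the edges. A morphism $u$ composes along the lifts of the paths $u(e)$. These are the structure maps of $(\tau^*Z)^{\boxtimes m}$.
\end{proof}

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition with $a_i$ parts equal to $i$. Define
$$\Gamma_\lambda:=\big\{(z,z_1,\dots,z_\ell)\in\T^{\ell+1}: z_j^{\lambda_j}=z\text{ for all }j\big\}\rtimes\prod_iS_{a_i}.$$
The coordinate $z$ is a surjection $\Gamma_\lambda\to\T$ with kernel $\prod_iC_i\wr S_{a_i}=C(\sigma_\lambda)$. The group $\Gamma_\lambda$ acts on $\sH^{\otimes\ell}$: the coordinate $z_j$ rotates the $j$-th factor, and the symmetric groups permute factors belonging to equal parts. So $(\sH^{\otimes\ell})^{hC(\sigma_\lambda)}$ has a residual circle action. In particular, $\sH^{hC_i}$ and $\sH_{hC_i}$ carry an action of $\T/C_i\cong\T$. These are the actions meant in (\ref{chi})--(\ref{orbit}).

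\begin{prop}\label{keycomputation}
There is an equivalence $|\cL_{S_n}|\simeq\coprod_{\lambda\vdash n}B\Gamma_\lambda$ over $B\T$, under which $\bar F$ restricts to $\sH^{\otimes\ell(\lambda)}$ on $B\Gamma_\lambda$. This identification is natural in $\catC$.
\end{prop}
\begin{proof}
By lemmas \ref{families} and \ref{keylemma} we have $|\cL|\simeq\coprod_m(|\cK|^{[m]})_{hS_m}$, where the fibre power is now over $B\T$. By proposition \ref{edgewise}, $|\cK|=\coprod_iB\T$, and the $i$-th copy maps to $B\T$ by the $i$-th power. For surjective homomorphisms, the fibre product of classifying spaces is the classifying space of the fibre product. This gives the first assertion.

Let $\cH=|\tau|^*\sH$, a local system on $|\cK|$. The unit $Z\to\gamma^*\sH$ gives a map $\tau^*Z\to\gamma^*\cH$. Its $m$-th external power is $S_m$-equivariant, so it defines a map $F\to\gamma^*\cH^{\boxtimes m}$ on $\cK^{[m]}/\!/S_m$. Consider the adjoint map $\bar F\to\cH^{\boxtimes m}$. By lemma \ref{families}, its value at a covering with components of degrees $\lambda_1,\dots,\lambda_m$ is the composite
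$$\Big|\bigotimes_j\sd_{\lambda_j}Z\Big|\to\bigotimes_j|\sd_{\lambda_j}Z|\to\sH^{\otimes m}.$$
The first map is an equivalence by the Eilenberg--Zilber theorem, and the second by proposition \ref{edgewise}.
\end{proof}

To remove the completion we need two facts about finite groups. The second is a variant of the known generation results for permutation modules; see \cite{BG}.

\begin{lemma}\label{groups}
Let $G$ and $G'$ be finite groups.

(i) Suppose that $k$ has finite global dimension and that $X,Y\in D^+(k)$ carry actions of $G$ and $G'$ respectively. Then $X^{hG}\otimes Y^{hG'}\to(X\otimes Y)^{h(G\times G')}$ is an equivalence.

(ii) Every $G\times G$-lattice lies in the thick subcategory $\mathcal T\subset D(\Z[G\times G])$ generated by the external products $V_1\boxtimes V_2$ of $G$-lattices.
\end{lemma}
\begin{proof}
(i) Treating one group at a time, it suffices to show that $X^{hG}\otimes Y\to(X\otimes Y)^{hG}$ is an equivalence. This is the case $W=\Z$ of the map
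$$R\Hom_{\Z G}(W,X)\otimes Y\to R\Hom_{\Z G}(W,X\otimes Y),$$
which is an equivalence for perfect $W$. Truncating a resolution of $\Z$ by finitely generated free modules gives, for each $s$, a map from a perfect complex to $\Z$ whose cone $W$ lies in degrees $\leq-s$. For this $W$ both sides lie in degrees $\geq s-b$. The constant $b$ is independent of $s$ because $k$ has finite global dimension. The cone of our map for $\Z$ is equivalent to its cone for each such $W$, so it is zero.

(ii) Let $p$ be a prime and $P\subset G$ a Sylow $p$-subgroup. A finite $\F_p[G\times G]$-module is a summand of the module induced from its restriction to $P\times P$. The induced module has a finite filtration with quotients $\F_p[G/P\times G/P]$, and this is the cone of $p$ on $\Z[G/P]\boxtimes\Z[G/P]$. Hence $\mathcal T$ contains all finite modules.

If $W$ is a lattice, multiplication by $|G|^2$ on $W$ has finite cone. It also factors through the free module $\Z[G\times G]\otimes W\in\mathcal T$. In the Verdier quotient by $\mathcal T$ it is thus both invertible and zero, so $W\in\mathcal T$.
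\end{proof}

\begin{prop}\label{smooth}
Suppose that $k$ has finite global dimension. If $\catC$ is smooth and bounded below, then so is $\Sym^n(\catC)$.
\end{prop}
\begin{proof}
Put $\catD=\catC^{\otimes n}$ and $G=S_n$, and let $\catP$ and $\catE$ be as in section \ref{actions}. Since $D^+(k)$ is closed under tensor products, $\catD$ is bounded below. So is $\catE$, whose objects are perfect $\catD$-modules, and so is $\catP$ by (\ref{homs}). For $M,N\in\catP$ consider the $\catP$-bimodule
$$X_{M,N}:=\catE(-,M)\otimes\catE(N,-).$$
It has an action of $G\times G$, hence a diagonal action of $G$.

\medskip
\textit{Claim 1:} As a $\catP$-bimodule with $G$-action, $\catE$ lies in the thick subcategory generated by the $X_{M,N}$.

\textit{Proof of claim 1:} For a finite set $T$ of objects of $\catC$ put $L_0=\bigoplus_{a\in T}\catC(-,a)$ and $L_0^\vee=\bigoplus_{a\in T}\catC(a,-)$. By smoothness we can choose $T$ so that the diagonal of $\catC$ is a retract, in the derived category, of a finite iterated cone $K$ of shifts of $L_0\otimes L_0^\vee$. Thus $K$ has a finite filtration, split on underlying graded modules, with associated graded $L_0\otimes L_0^\vee\otimes_\Z U$. Here $U$ is a graded free abelian group of finite rank.

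The $n$-th tensor power preserves quasi-isomorphisms between bimodules which are h-flat over $k$. It therefore defines a functor from the derived category of $\catC$-bimodules to that of equivariant $\catD$-bimodules. Any functor preserves retracts, so the diagonal of $\catD$ is an equivariant retract of $K^{\otimes n}$. The tensor filtration of $K^{\otimes n}$ is $G$-stable, with associated graded $L\otimes L^\vee\otimes U^{\otimes n}$, where $L=L_0^{\otimes n}$ and $L^\vee=(L_0^\vee)^{\otimes n}$. Hence the diagonal of $\catD$ lies in the thick subcategory generated by the equivariant bimodules $(L\otimes V)\otimes L^\vee$ with $V$ a lattice.

Apply the exact functor which sends an equivariant $\catD$-bimodule $J$ to
$$(M,N)\mapsto\Hom_\catD(M,N\otimes_\catD J),\qquad M,N\in\catP.$$
It sends the diagonal to $\catE$. Since $N\otimes_\catD L^\vee=\Hom_\catD(L,N)$ and $M$ is perfect over $\catD$, it sends $(L\otimes V)\otimes L^\vee$ to $\Hom_\catD(-,L\otimes V)\otimes\Hom_\catD(L,-)$. Replacing $L\otimes V$ and $L$ by semi-free resolutions over $\catD\rtimes G$ proves the claim.

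\medskip
\textit{Claim 2:} $(X_{M,N})^{hG}$ is a perfect $\catP$-bimodule.

\textit{Proof of claim 2:} Consider the exact functor $\Psi(W)=(X_{M,N}\otimes_\Z W)^{h(G\times G)}$ on $D(\Z[G\times G])$. Lemma \ref{groups}(i) and (\ref{homs}) give
$$\Psi(V_1\boxtimes V_2)\simeq\catP(-,M\otimes V_1)\otimes\catP(N\otimes V_2^*,-),$$
which is representable. By lemma \ref{groups}(ii), $\Psi(W)$ is perfect for every lattice $W$. For $W=\Z[(G\times G)/G]$, with $G$ embedded diagonally, Shapiro's lemma gives $\Psi(W)\simeq(X_{M,N})^{hG}$.

\medskip
The two claims show that $\catE^{hG}$ is a perfect $\catP$-bimodule. By (\ref{homs}) it is the diagonal.
\end{proof}

\begin{theorem}\label{main}
Let $\catC$ be a small dg category over a commutative ring $k$, and let $\sH=HH(\catC)$.

(i) There is a natural $\T$-equivariant map
$$\chi:HH(\Sym^n(\catC))\to\bigoplus_{\lambda\vdash n}\big(\sH^{\otimes\ell(\lambda)}\big)^{hC(\sigma_\lambda)}$$
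which is the derived completion of its source at $c_1,\dots,c_n$.

(ii) Suppose either that $k$ contains $\mathbb Q$, or that $k$ has finite global dimension and $\catC$ is smooth and bounded below. Then $\chi$ is an equivalence for all $n$, and there is a natural $\T$-equivariant equivalence
$$\bigoplus_{n\geq0}HH(\Sym^n(\catC))t^n\simeq\Sym^\bullet\Big(\bigoplus_{i\geq1}\sH^{hC_i}t^i\Big).$$

(iii) For all $k$ and $\catC$ there is a natural equivalence of $E_\infty$-algebras with circle action
$$\bigoplus_{n\geq0}HH(S^n(\catC))t^n\simeq S^\bullet\Big(\bigoplus_{i\geq1}\sH_{hC_i}t^i\Big).$$
The product on the left comes from the functors $S^a(\catC)\otimes S^b(\catC)\to S^{a+b}(\catC)$.
\end{theorem}
\begin{proof}
(i) Proposition \ref{keycomputation} identifies the target with $\bar\pi_*\bar F_{\catC^{\otimes n}}$. Now apply proposition \ref{completion}.

(ii) In the first case every $k^{hS_n}$-module is complete. In the second case $HH(\Sym^n(\catC))$ lies in $D^+(k)$ by proposition \ref{smooth} and (H1), so it is complete. In both cases $\chi$ is an equivalence by (i).

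By the proof of proposition \ref{keycomputation}, the partitions with $m$ parts contribute
$$\Big(\bigoplus_{i_1+\cdots+i_m=n}(\sH^{\otimes m})^{h(C_{i_1}\times\cdots\times C_{i_m})}\Big)^{hS_m}$$
to the target. The canonical maps
$$\sH^{hC_{i_1}}\otimes\cdots\otimes\sH^{hC_{i_m}}\to(\sH^{\otimes m})^{h(C_{i_1}\times\cdots\times C_{i_m})}$$
are compatible with the actions of $\T$ and $S_m$. In the first case they are equivalences because fixed points agree with orbits. In the second case they are equivalences by lemma \ref{groups}(i), since $\sH\in D^+(k)$ by (H1). The contribution is therefore the part of $\Sym^m(\bigoplus_i\sH^{hC_i}t^i)$ of $t$-degree $n$.

(iii) Concatenation makes $\catS=\coprod_nS^n(\catC)$ a symmetric monoidal dg category. So $\mathsf A=HH(\catS)$ is an $E_\infty$-algebra in $D(k)^{B\T}$. By proposition \ref{crossed} we have $\mathsf A\simeq\gamma_!\pi_!F$. By proposition \ref{edgewise} the connected coverings contribute the summand $V=\bigoplus_i\sH_{hC_i}t^i$. Its inclusion extends to an algebra map $S^\bullet(V)\to\mathsf A$.

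The $E_\infty$-structure is given by the action of the Barratt--Eccles operad. Thus the product $S^m(\mathsf A)\to\mathsf A$ is the realization of the map of cyclic objects
$$k[S_m^{Q_0}]\otimes_{kS_m}Z(\catS)(Q)^{\otimes m}\to Z(\catS)(Q)$$
which concatenates, at each vertex, in the order specified at that vertex. In the language of lemma \ref{keylemma}, it takes $m$ coverings with numbered fibres to their disjoint union. The element of $S_m^{Q_0}$ affects only the numbering of the fibres of the union.

Passing to $\pi_!F$ forgets the numberings. Under $\mathsf A\simeq\gamma_!\pi_!F$ the product is therefore induced by the disjoint union functor $\cL^{[m]}/\!/S_m\to\cL$. By lemma \ref{keylemma}, this functor maps $\cK^{[m]}/\!/S_m$ equivalently onto the coverings with $m$ components, compatibly with $F$. Since tensor products preserve colimits and $\Delta^{op}$ is sifted, $S^m(V)$ maps equivalently onto the corresponding summand of $\mathsf A$. Summing over $m$ finishes the proof.
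\end{proof}

Over a field of characteristic zero, $C_i$ acts trivially on $HH_\bullet(\catC)$ because $\T$ is connected. So $\sH\to\sH_{hC_i}$ is an equivalence of complexes, and remark \ref{compare} recovers (\ref{old}). This map is equivariant along the degree $i$ homomorphism $\T\to\T/C_i$. In the identification given by (iii), Connes' operator is therefore the derivation which acts as $B/i$ on $HH_\bullet(\catC)t^i$, where $B$ is Connes' operator for $\catC$.

In positive characteristic the theorem takes the following form.

\begin{cor}
Let $k$ be a field of characteristic $p>0$. Define graded vector spaces $U$ and $U'$ by
\begin{align*}
U_j&=\bigoplus_{p\nmid i}HH_j(\catC)t^i\oplus\bigoplus_{p\mid i}\big(HC^-_j(\catC)\oplus HC^-_{j+1}(\catC)\big)t^i,\\
U'_j&=\bigoplus_{p\nmid i}HH_j(\catC)t^i\oplus\bigoplus_{p\mid i}\big(HC_j(\catC)\oplus HC_{j-1}(\catC)\big)t^i,
\end{align*}
where $i\geq1$. If $\catC$ is smooth and bounded below, then
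$$\bigoplus_{n\geq0}HH_\bullet(\Sym^n(\catC))t^n\cong\bigoplus_{m\geq0}H^\bullet(S_m,U^{\otimes m}).$$
For every $\catC$ we have
$$\bigoplus_{n\geq0}HH_\bullet(S^n(\catC))t^n\cong\bigoplus_{m\geq0}H_\bullet(S_m,U'^{\otimes m}).$$
Here $H^s$ lowers the Hochschild degree by $s$ and $H_s$ raises it by $s$.
\end{cor}
\begin{proof}
A complex over a field is equivalent to its homology, so it suffices to compute the homology of $\sH^{hC_i}$ and $\sH_{hC_i}$. For $p\nmid i$ both give $HH_\bullet(\catC)$, as in characteristic zero. In general $BC_i\to B\T$ is a circle bundle with Euler class $iu$, where $u$ generates $H^2(B\T,\Z)$. Its Gysin sequences are
\begin{gather*}
HC^-_{j+2}\xrightarrow{iu}HC^-_j\to H_j(\sH^{hC_i})\to HC^-_{j+1}\xrightarrow{iu}HC^-_{j-1},\\
HC_{j+1}\xrightarrow{iu}HC_{j-1}\to H_j(\sH_{hC_i})\to HC_j\xrightarrow{iu}HC_{j-2}.
\end{gather*}
For $p\mid i$ the outer maps vanish.
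\end{proof}

\section{Counterexamples}\label{counter}
The first example shows that smoothness cannot be dropped from theorem \ref{main}(ii). It also rules out any uncompleted formula in terms of $\sH$ that would cover all dg categories.

\begin{prop}
Let $k=\F_p$. Let $A=k[z_1,z_2,\dots]$, in degree zero, and let $A'=A[x]$, with $x$ of homological degree two and zero differential. Then $HH(A)\simeq HH(A')$ in $D(k)^{B\T}$. However, $HH_0(\Sym^p(A))$ is countable and $HH_0(\Sym^p(A'))$ is uncountable. For $A$ and $n=p$ the map $\chi$ is not surjective on $H_0$.
\end{prop}
\begin{proof}
Let $\Pi=C_\bullet(\T,k)$ with the translation action. If $y$ has even homological degree $d$, the part of $HH(k[y])$ of weight $w\geq1$ has homology spanned by $y^w$ and $y^{w-1}dy$. Such an object is classified by an element of $H^2(B\T,k)=k$, which is read off from $B(y^w)=wy^{w-1}dy$. It is thus $\Pi[wd]$ if $p\nmid w$, and $k[wd]\oplus k[wd+1]$ otherwise. We also have $\Pi\otimes\Pi\simeq\Pi\oplus\Pi[1]$. By the Künneth formula, applied in each multiweight, $HH(A)$ and $HH(A')$ are countable sums of objects $k[j]$ and $\Pi[j]$ with $j\geq0$. Each of these occurs infinitely often in both sums. Hence $HH(A)\simeq HH(A')$.

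Put $G=S_p$, $R=A^{\otimes p}$ and $\catP=\Sym^p(A)$. The ring $R$ is countable, so the morphism complexes of $\catE$ have bounded, countable cohomology. By (\ref{homs}) those of $\catP$ have countable cohomology.

We claim that $\catP$ has countably many objects up to quasi-isomorphism. Let $M\in\catP$ have Tor-amplitude in $[a,b]$ over $R$, and argue by induction on $b-a$. If $a=b$, then $M$ is a shift of a finitely generated projective $R$-module with a semilinear action, and there are countably many of these. If $a<b$, choose a finitely generated free $R\rtimes G$-module $N$ and a map $N[-b]\to M$ which is surjective on $H^b$. Its cone $M'$ has Tor-amplitude in $[a,b-1]$. The object $M$ is determined by $N$, $M'$ and a morphism $M'\to N[1-b]$, which leaves countably many possibilities. This proves the claim. We may thus compute $HH(\catP)$ using countably many objects. Filtering the Hochschild complex by length shows that its homology is countable.

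Now put $R'=A'^{\otimes p}$, and form $\catP$ and $\catE$ for $R'$. Let $q:\tilde R\to R'$ be a semi-free resolution over $R'\rtimes G$. In $\catE$ it is a $G$-invariant homotopy equivalence. The maps $f\mapsto fq$ and $f\mapsto qf$ are equivariant quasi-isomorphisms from $\catE(R',\tilde R)$ to $\catE(\tilde R,\tilde R)$ and to $R'$. Their composites to $HH(\catE)$ are equivariantly homotopic, by $f\mapsto q[f]$. So the composite
$$\catP(\tilde R,\tilde R)\to HH(\catP)\to HH(\catE)^{hG},$$
whose second arrow is the component of $\chi$ at $g=1$, is identified with $R'^{hG}\to HH(R')^{hG}$. This map is split injective because $R'$ is commutative. We have
$$H^0(R'^{hG})=\prod_{j\geq0}H^j(G,R'_j).$$
The monomial $(x_1\cdots x_p)^m$ spans a trivial summand of $R'_{2pm}$, and $H^{2pm}(S_p,\F_p)\neq0$ whenever $p-1$ divides $m$. The product is therefore uncountable.

For $A'$, both the source and the target of $\chi$ thus have uncountable $H_0$. The targets for $A$ and $A'$ are equivalent, which gives the last assertion.
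\end{proof}

The second example shows that boundedness cannot be dropped either.

\begin{prop}
Let $k$ be a field of characteristic two with $[k:k^2]=\infty$. Let $A=k[x]$, with $x$ of homological degree one and zero differential. Then $A$ is smooth, and for $n=2$ the map $\chi$ is not injective on $H_1$.
\end{prop}
\begin{proof}
The algebra $A$ is free on one generator, hence smooth. Put $R=A^{\otimes2}=k[x_1,x_2]$, $G=\{1,g\}$ and $\epsilon=1+g$. Let $W=\bigoplus_{j\geq0}kG\,e_j$ be the free resolution of $k$ with differential $\epsilon\theta$, where $\theta e_j=e_{j-1}$ and $\theta e_0=0$. Then $\tilde R=R\otimes W$ is an object of $\catP=\Sym^2(A)$.

The endomorphism $y=x_1x_2\theta^2$ of $\tilde R$ is closed, invariant, locally nilpotent and of degree zero. It defines a map of dg algebras $O:=k[[y]]\to\catP(\tilde R,\tilde R)$. Choose $a_0,a_1,\dots\in k$ linearly independent over $k^2$, and set $f_m=\sum_{j\geq0}a_{m+j}y^{2j}$. Since $f_m=a_m+y^2f_{m+1}$, we have
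\begin{align}\label{divisible}
df_m=y^2\,df_{m+1}\quad\text{in }\Omega^1_{O/k}=HH_1(O).
\end{align}
Let $\omega\in HH_1(\catP)$ be the image of $df_0$.

\medskip
\textit{Claim 1:} $\chi(\omega)=0$.

\textit{Proof of claim 1:} Put $Y=HH(O,\catE(\tilde R,\tilde R))$. By (\ref{factor}), the restriction of $\chi$ to $HH(O)$ factors through $HH(O)\to Y^{hG}$. This map commutes with left multiplication by $y$ on the coefficients.

Define a linear map $\partial:kG\to kG$ by $\partial(1)=0$ and $\partial(\epsilon)=1$, so that $\epsilon\partial+\partial\epsilon=1$. Then $y$ is the boundary of $x_1x_2\theta\partial\in\catE(\tilde R,\tilde R)$, and this element commutes with $O$. Hence $y$ is null-homotopic on the underlying complex of $Y$. The tower given by $y^2$ on $Y$ has limit zero, and so does the tower on $Y^{hG}$. By the Milnor sequence, the inverse limit of $H_1(Y^{hG})$ along $y^2$ vanishes. By (\ref{divisible}) the images of the $df_m$ form an element of this limit, so $df_0$ maps to zero.

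\medskip
\textit{Claim 2:} $\omega\neq0$.

\textit{Proof of claim 2:} Let $K=k((s))$, with $s$ of degree zero. For $M\in\catP$ put $M'=M\otimes_Rk[x^{\pm1}]$, where $x_1,x_2\mapsto x$. Let $\Phi(M)$ be $M'((s))$, formed in each degree, with differential $d+sx^{-1}\epsilon$. This defines a dg functor from $\catP$ to dg modules over the graded field $K[x^{\pm1}]$.

The module $M'$ deformation retracts onto its homology, which has finite rank over the graded field $k[x^{\pm1}]$. The perturbation $sx^{-1}\epsilon$ is divisible by $s$, so the homological perturbation lemma applies. It shows that the rank of the homology of $\Phi(M)$ is at most that of $M'$. Thus $\Phi$ takes perfect values and induces a map $HH(\catP)\to HH(K[x^{\pm1}])$.

The element $v=\sum_je_jx^{-j}s^j$ is a cycle in $\Phi(\tilde R)$, and the augmentation $W\to k$ sends it to $1$. The homology has rank at most one, so $v$ is a basis for it. We also have $f(y)v=f(s^2)v$ for all $f\in O$. Hence $\Phi(\tilde R)$ is quasi-isomorphic, as a bimodule, to $K[x^{\pm1}]$ with $O$ acting through $y\mapsto s^2$. The image of $\omega$ is therefore
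$$d\phi\in\Omega^1_{K/k}\subset HH_1(K[x^{\pm1}]),\qquad\phi=\sum_ja_js^{4j},$$
where the inclusion comes from the Künneth formula.

The kernel of $d:K\to\Omega^1_{K/k}$ is the compositum $kK^2$. Its elements are finite $k$-linear combinations of series in $k^2((s^2))$. The coefficients of such an element span a finite-dimensional space over $k^2$, whereas those of $\phi$ do not. So $d\phi\neq0$.
\end{proof}

\end{document}
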